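\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\textsc{Reconstruction Algebras of Arbitrary Type}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We present the reconstruction algebra of every complete local rational surface singularity over $\C$ as a quiver with relations. The relations generalize the preprojective relations, and are computed by an explicit recursion from the way in which the minimal resolution is glued together. For quotient singularities a second argument gives polynomial relations in closed form. This extends Wemyss's presentations in types $A$ and $D$ to all tetrahedral, octahedral and icosahedral groups.
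\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The preprojective algebra of an extended Dynkin diagram can be defined in one line, and yet it determines a Kleinian singularity together with its minimal resolution. Every rational surface singularity has an algebra which plays the same role. This is the reconstruction algebra, the endomorphism ring of the sum of Wunram's special CM modules \cite{Wun}. By Van den Bergh \cite{VdB} it is derived equivalent to the minimal resolution, and by Wemyss \cite{GL2} the dual graph determines its quiver and the number of its relations.

The relations themselves have been found one family at a time. Wemyss treated cyclic quotients in \cite{WA} and dihedral quotients in \cite{WD1,WD2}, the last paper covering the case in which special modules of rank two occur. Iyama and Wemyss \cite[\S5]{IW} treated a family of star-shaped graphs with reduced fundamental cycle whose arms consist of $(-2)$-curves, and observed that more general arms can also be handled. To our knowledge no presentation has been given for a general rational singularity, or even for all quotient singularities. There are two obstacles. The special modules may have large rank and are rarely known explicitly. Also the dual graph does not in general determine the singularity \cite{Lauf}, so the relations must involve analytic data.

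Our main result, Theorem~\ref{main}, is a presentation for \emph{every} rational surface singularity, with no hypothesis on the graph, the fundamental cycle or the analytic type. To each exceptional curve, of self-intersection $-\alpha_i$, we attach two functions $\phi_i$ and $\psi_i$ on that curve with coefficients in the completed path algebra of an extended double of the dual graph. The relations at the curve say that $\phi_i$ and $\psi_i$ vanish at infinity to orders $\alpha_i$ and $\alpha_i-1$. The remaining relations, at the extending vertex, are read off from the fundamental cycle. After some arrows are eliminated the presentation is minimal.

These relations are in general infinite series, determined order by order, and we do not claim a finite closed formula for an arbitrary singularity. For quotient singularities we do obtain one. Theorem~\ref{string} shows that a string of type $A$ relations can be attached to any reconstruction algebra at any vertex of rank one. Theorem~\ref{quot} deduces that the reconstruction algebra of every non-cyclic quotient singularity is a preprojective algebra with at most three strings attached. The completed forms of the main theorems of \cite{WD2} are the case of one string at the tail of a diagram of type $D$.

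The proof of Theorem~\ref{main} never constructs the special modules. We view the algebra as the base of the noncommutative deformations of its simple modules, as in \cite{Laud,DW}. We convert these into deformations of a sheaf on a general hyperplane section, which we then put into a normal form. The description of a sheaf on a curve by a Higgs field is the spectral correspondence \cite{BNR}, and the link between residues and preprojective relations is familiar from \cite{CB}; see \cite{BK} for a multiplicative analogue on nodal curves. Coordinates adapted to a hyperplane section were used for reduced fundamental cycles in \cite{dJvS}. The strings come from following a tilting bundle through blow-ups, in the spirit of \cite{HP}, and the shape of their relations is due to Wemyss \cite{WA}.

Section 2 recalls the tilting theory and fixes coordinates on the resolution. Section 3 treats arbitrary rational singularities and Section 4 treats quotient singularities. Section 5 works out an example of each.

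Paths and morphisms are composed from left to right, so $ab$ is $a$ followed by $b$. The ground field is $\C$, and all singularities and path algebras are complete.

\section{Rational singularities and special CM modules}
Let $(R,\m)$ be a complete local rational surface singularity and let $X\to\Spec R$ be a resolution. It is assumed to be minimal, except in Theorem~\ref{tilt} and Section 4. The exceptional locus $E=\bigcup_{i\in I}E_i$ is a tree of projective lines, and we write $i\sim j$ if $i\neq j$ and $E_i$ meets $E_j$. Put $\alpha_i=-E_i^2$, let $Z_f=\sum r_iE_i$ be the fundamental cycle, and put
\[
d_i=-Z_f\cdot E_i=\alpha_ir_i-\textstyle\sum_{j\sim i}r_j\geq0 .
\]
Recall that $\m\cO_X=\cO(-Z_f)$ and $H^0(\cO_{Z_f})=\C$ \cite{Art}. The canonical bundle $\omega$ has degree $\alpha_i-2$ on $E_i$.

\begin{thm}[{\cite[3.2.8, \S3.4, \S3.5]{VdB}}]\label{tilt}
Let $X$ be any resolution.
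\begin{enumerate}
\item A line bundle on $X$ is determined by its degrees on the $E_i$. These are arbitrary, and the bundle is globally generated if they are non-negative.
\item For each $i$ there is a unique globally generated bundle $\cM_i$ of rank $r_i$ with $H^1(\cM_i^\vee)=0$ and $\deg\cM_i|_{E_j}=\delta_{ij}$.
\item Put $\cM_\star=\cO_X$, $\cM=\cM_\star\oplus\bigoplus\cM_i$ and $\Lambda=\End_X(\cM)$. Then $\sH=\mathbf{R}\Gamma(-\otimes\cM)$ is an equivalence from $D^b(\operatorname{coh}X)$ to the bounded derived category of finitely generated right $\Lambda$-modules. It takes $\cO_{E_i}(-1)$ and $\omega_{Z_f}[1]$ to the simple modules $S_i$ and $S_\star$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[3.3, 3.6]{GL2}}]\label{count}
For the minimal resolution, the $M_v=H^0(\cM_v)$ are the indecomposable special CM modules and $\Lambda=\End_R(\bigoplus M_v)$. The numbers of arrows and relations in a minimal presentation of $\Lambda$ are as follows, where $n_+=\max(n,0)$, and there are no others.
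\[
\begin{array}{c|ccccc}
&i\to j\ (i\sim j)&i\to i&i\to\star&\star\to i&\star\to\star\\ \hline
\text{arrows}&1&0&d_i&(d_i-\alpha_i+2)_+&0\\
\text{relations}&0&\alpha_i-1&0&(\alpha_i-2-d_i)_+&-Z_f^2-1
\end{array}
\]
\end{thm}

We next fix the analytic data. A \emph{curvette} is a closed subscheme $\Spec\C[[y]]\subset X$ which meets $E$ transversally in a smooth point. Write $X_i$ for the formal completion of $X$ along $E_i$.

\begin{defin}\label{plumb}
A \emph{plumbing} of $X$ consists of the following.
\begin{enumerate}
\item Disjoint curvettes $D_k$, indexed by $\bigsqcup_iK_i$ with $|K_i|=d_i$, such that $D_k$ meets $E_i$ for $k\in K_i$. We write $D=\sum D_k$.
\item An element $t\in R$ with divisor $Z_f+D$.
\item Morphisms $z_i\colon X_i\to\PP^1$ which restrict to isomorphisms on $E_i$. On $X_i$, each $E_j$ with $j\sim i$ must be the fibre over a point $p_{ij}\in\C$, each $D_k$ with $k\in K_i$ must be the fibre over a point $q_k\in\C$, and the fibre over $\infty$ must be a curvette $H_i$.
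\item Functions $\xi_i$ on $X_i$ with divisor $E_i+\alpha_iH_i$ such that
\[
t=\xi_i^{r_i}h_i(z_i),\qquad\text{where}\quad h_i(z)=\prod_{j\sim i}(z-p_{ij})^{r_j}\prod_{k\in K_i}(z-q_k).
\]
\end{enumerate}
\end{defin}

\begin{lemma}
Every $X$ has a plumbing.
\end{lemma}
\begin{proof}
Take the line bundle of degree $\delta_{ij}$ on $E_j$, and two sections which restrict to a basis on $E_i$. They are constant along the other curves, so they have no common zero on the connected set $E$, and hence none on $X$. They define $z_i\colon X\to\PP^1$, which is an isomorphism on $E_i$ and contracts the other curves. We may assume that the nodes on $E_i$ have finite images $p_{ij}$. Choose $d_i$ further points $q_k\in\C$ and let the $D_k$ be the fibres over them. Since $Z_f+D$ has degree zero on every curve, it is the divisor of some $t\in R$.

The divisor $E_i+\alpha_iH_i$ has degree zero on $E_i$, and $H^1(\cO_{\PP^1}(n\alpha_i))=0$ for all $n\geq1$. It is therefore the divisor of a function $\xi$ on $X_i$. As $\deg h_i=\alpha_ir_i$, the function $t/\xi^{r_i}h_i(z_i)$ is a unit on $X_i$. It has an $r_i$th root by the binomial series, and we absorb this root into $\xi$.
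\end{proof}

Fix a plumbing, and let $\Sigma_i\subset\C$ be the set of roots of $h_i$. The coordinates $(z_i,\xi_i)$ identify $X_i$ with the formal neighbourhood of the zero section in $\cO_{\PP^1}(-\alpha_i)$, the fibre coordinate at infinity being $z_i^{\alpha_i}\xi_i$. At the node $E_i\cap E_j$ the functions $x=z_i-p_{ij}$ and $y=z_j-p_{ji}$ are local equations for $E_j$ and $E_i$ respectively. Hence
\[
y=G_{ij}(x,\xi_i)\quad\text{with}\quad G_{ij}\in\xi\cdot\C[[x,\xi]]^\times .
\]
The points $p_{ij}$, $q_k$ and the \emph{gluing series} $G_{ij}$ are all the analytic data that we shall need.

\section{The reconstruction algebra in general}
In this section we define an algebra $\Pi$ by a quiver with relations, and prove that it is $\Lambda$.

Let $Q$ be the quiver with vertices $I\cup\{\star\}$ and arrows
\[
a_{ij}\colon i\to j\quad(i\sim j),\qquad b_k\colon i\to\star,\quad u_k\colon\star\to i\quad(k\in K_i).
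\]
Thus $Q$ is the double of the graph obtained by joining $\star$ to each $i$ by $d_i$ edges. For a Kleinian singularity it is the double of the extended Dynkin diagram.

A \emph{pointed algebra} is a finite dimensional algebra $B=J\oplus\bigoplus_{v}\C e_v$, where $J$ is the radical and the $e_v$ are orthogonal idempotents indexed by the vertices of $Q$. Homomorphisms are required to preserve the $e_v$. We use $J$ for the radical of whichever algebra is under discussion. For a power series $f=\sum f_ms^m$ over $B$, and Laurent series $\gamma,Y$ with coefficients in $J$, put
\[
f[\gamma,Y]=\textstyle\sum_mf_m\,\gamma\,Y^m .
\]

\begin{lemma}\label{series}
Let $B$ be a pointed algebra with elements $a_{ij}\in e_iJe_j$, $b_k\in e_iJe_\star$ and $u_k\in e_\star Je_i$. There is a unique collection of
\begin{itemize}
\item rational functions $\phi_i(z)$ and $\psi_i(z)$, with coefficients in $e_iJe_i$ and $e_\star Je_i$, which vanish at $\infty$ and have poles only in $\Sigma_i$, and
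\item series $\gamma_{ij}\in e_jJe_i((x))$, $\rho_{ij}\in e_iJe_i[[x]]$ and $\sigma_{ij}\in e_\star Je_i[[x]]$, for each ordered pair $i\sim j$,
\end{itemize}
with the following properties. Writing $Y_{ij}=G_{ij}(x,\phi_i(p_{ij}+x))$, we have
\begin{equation}\label{node}
\begin{aligned}
Y_{ij}&=\rho_{ij}+a_{ij}\gamma_{ij},\\
x\gamma_{ij}&=a_{ji}+\rho_{ji}[\gamma_{ij},Y_{ij}],\\
\psi_i(p_{ij}+x)&=\sigma_{ij}+\sigma_{ji}[\gamma_{ij},Y_{ij}],
\end{aligned}
\end{equation}
and for $k\in K_i$
\begin{equation}\label{end}
\psi_i-\frac{u_k}{z-q_k}\quad\text{and}\quad\phi_i-b_k\psi_i\quad\text{are regular at }q_k .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that the solution is known modulo $J^n$. Every product of two or more terms is then known modulo $J^{n+1}$. So modulo $J^{n+1}$ the equations \eqref{node} prescribe $c(x)\phi_i-\rho_{ij}$, $x\gamma_{ij}$ and $\psi_i-\sigma_{ij}$, where $c(x)=\partial_\xi G_{ij}(x,0)$ is a unit. Together with \eqref{end}, this prescribes the principal parts of $\phi_i$ and $\psi_i$ at all points of $\Sigma_i$. There is exactly one function vanishing at $\infty$ with given principal parts, and $\rho_{ij}$ and $\sigma_{ij}$ are then determined.
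\end{proof}

Apply this to $\C Q/J^n$ for every $n$. In the limit we obtain elements $\phi_{i,m}$, $\psi_{i,m}$ and $P_k$ of the completed path algebra $\C\hat Q$, defined by the expansions at infinity
\[
\phi_i=\sum_{m\geq0}\phi_{i,m}z^{-m-1},\qquad\psi_i=\sum_{m\geq0}\psi_{i,m}z^{-m-1}
\]
and by $P_k=(\phi_i-b_k\psi_i)(q_k)$ for $k\in K_i$.

\begin{defin}\label{Pi}
Let $\Pi$ be the quotient of $\C\hat Q$ by the closure of the ideal generated by the following relations, where $i\in I$ and $k\in K_i$.
\begin{enumerate}
\item[(R1)] $\phi_{i,m}=0$ for $0\leq m\leq\alpha_i-2$.
\item[(R2)] $\psi_{i,m}=0$ for $0\leq m\leq\alpha_i-3$.
\item[(R3)] $u_kP_k^mb_k=0$ for $0\leq m\leq r_i-2$, and the cycle $h_i'(q_k)\,u_kP_k^{r_i-1}b_k$ is the same for all $i$ and $k$.
\end{enumerate}
\end{defin}

\begin{remark}\label{lead}
Put $c_{ij}=\partial_\xi G_{ij}(0,0)$. The first steps of the recursion give
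\[
\phi_{i,m}\equiv\sum_{j\sim i}\frac{p_{ij}^m}{c_{ij}}a_{ij}a_{ji}+\sum_{k\in K_i}q_k^mb_ku_k\bmod J^3,\qquad
\psi_{i,m}\equiv\sum_{k\in K_i}q_k^mu_k\bmod J^2 .
\]
So a $(-2)$-curve carries a single relation, with preprojective leading term.
\end{remark}

\begin{remark}\label{minimal}
By the Vandermonde determinant, the linear terms of (R2) at $i$ have rank $\min(d_i,\alpha_i-2)$. Use that many relations to eliminate the same number of arrows $u_k$. The numbers of remaining arrows and relations are then exactly those of Theorem~\ref{count}; in particular (R3) consists of $\sum d_ir_i-1=-Z_f^2-1$ relations.
\end{remark}

\begin{example}
Suppose that there is one curve, of self-intersection $-\alpha$. Then $\psi=\sum u_k/(z-q_k)$ and $\phi=\sum b_ku_k/(z-q_k)$, with $\alpha$ terms each. Relation (R2) says that $\psi=(u+zu')/h(z)$ for two arrows $u,u'$. Relations (R1) and (R3) say that $b_k(u+q_ku')$ and $(u+q_ku')b_k$ are independent of $k$. This is the reconstruction algebra of $\frac1\alpha(1,1)$.
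\end{example}

To compare $\Pi$ with $\Lambda$ we show that both classify the following objects.

\begin{defin}
A \emph{spectral triple} over a pointed algebra $B$ consists of
\begin{itemize}
\item a coherent sheaf $L$ on $X$ with a left $B$-action, flat over $B$, such that $e_i(L/JL)\cong\cO_{E_i}(-1)$ and $e_\star(L/JL)\cong\cO_D$,
\item a morphism $\psi\colon\omega\to e_\star L$ which is surjective onto $e_\star(L/JL)$, and
\item an element $\tau\in e_\star Je_\star$ with $t\psi=\tau\psi$.
\end{itemize}
\end{defin}

Triples can be pushed forward along homomorphisms $B\to B'$. Put $T=\C[[t]]$.

\begin{lemma}\label{triples}
A spectral triple over $B$ determines a homomorphism $\Lambda\to B$, up to inner automorphisms of $B$ and compatibly with pushforward. For every $n\geq1$ the projection $\Lambda\to\Lambda/J^n$ arises in this way.
\end{lemma}
\begin{proof}
For a finite dimensional right $B$-module $N$, let $t$ act on $Ne_\star$ by $\tau$. Then $\psi$ gives a complex
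\[
F(N)=[\,Ne_\star\otimes_T\omega\longrightarrow N\otimes_BL\,]
\]
in degrees $-1$ and $0$. Both terms are exact in $N$. We have $F(S_i)=\cO_{E_i}(-1)$. The complex $F(S_\star)$ is a surjection $\omega/t\omega\to\cO_D$, and its kernel is $\omega(-D)|_{Z_f}\cong\omega_{Z_f}$, because $\cO(-D)\cong\cO(Z_f)$. By Theorem~\ref{tilt}, $\sH F$ is thus an exact functor from $B$-modules to $\Lambda$-modules which takes $S_v$ to $S_v$. So it is $-\otimes_B\Phi$ for a bimodule $\Phi$ with $\Phi e_v\cong Be_v$. Choose generators $\epsilon_v\in e_v\Phi e_v$ and put $\epsilon=\sum\epsilon_v$. The formula $\epsilon\lambda=g(\lambda)\epsilon$ defines the required homomorphism $g$.

For the last statement choose $w\in\m$ such that $R$ is finite over $S=\C[[t,w]]$. The $R$-module $\Lambda e_\star=H^0(\cM^\vee)$ is reflexive by Theorem~\ref{count}, so it is free over $S$. As $H^1(\cM^\vee)=0$, Grothendieck duality for $X\to\Spec S$ gives
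\[
\sH(\omega)=W:=\Hom_S(\Lambda e_\star,S).
\]
Let $N$ be a finite dimensional right $\Lambda$-module and put $V=Ne_\star$. There is an exact sequence of $S$-modules $0\to V\otimes_TS\to V\otimes_TS\to V\to0$, whose first map is $1\otimes w-w\otimes1$. Apply $\Hom_S(\Lambda e_\star,-)$, and pull back along the map $N\to\Hom_S(\Lambda e_\star,V)$ given by $n\mapsto(\lambda\mapsto n\lambda)$. The result is an exact sequence of $\Lambda$-modules
\begin{equation}\label{ext}
0\to V\otimes_TW\to\widetilde N\to N\to0
\end{equation}
which is functorial and exact in $N$. Put $L(N)=\sH^{-1}\widetilde N$. The first map in \eqref{ext} corresponds to a natural map $V\otimes_T\omega\to L(N)$.

Clearly $L(S_i)=\cO_{E_i}(-1)$. For $N=S_\star$ the module $\widetilde N$ embeds in $W/tW$, which is free over $\C[[w]]$, so \eqref{ext} does not split. Hence $L(S_\star)$ is the cone of a non-zero map $\omega_{Z_f}\to\omega/t\omega$. This map lands in the subsheaf annihilated by $\cO(-Z_f)$, which is $\omega(-D)|_{Z_f}\cong\omega_{Z_f}$. Since $\End(\omega_{Z_f})=H^0(\cO_{Z_f})=\C$, it is the inclusion of that subsheaf. So $L(S_\star)=\omega|_D\cong\cO_D$.

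It follows that $L(-)$ is an exact functor to sheaves. On modules over $B=\Lambda/J^n$ it is therefore $-\otimes_BL(B)$, with $L(B)$ flat over $B$. The natural map above makes $L(B)$ into a spectral triple with $\tau=te_\star$. By \eqref{ext} its bimodule $\Phi$ is $B$.
\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{main}
Let $R$ be any complete local rational surface singularity over $\C$, and choose any plumbing of its minimal resolution. Then
\[
\Pi\cong\End_R\Bigl(R\oplus\bigoplus_{i\in I}M_i\Bigr).
\]
After the elimination in Remark~\ref{minimal}, the presentation is minimal.
\end{thm}
\begin{proof}
By Lemma~\ref{normal} below, a homomorphism from $\Pi$ to a pointed algebra gives a spectral triple, compatibly with pushforward, and every triple arises in this way.

Apply this to the quotients $\Pi/J^n$. The generators $\epsilon_v$ in Lemma~\ref{triples} can be lifted from each quotient to the next, so we obtain a homomorphism $g\colon\Lambda\to\Pi$. For each $n$, the triple over $\Lambda/J^n$ constructed in Lemma~\ref{triples} comes from some $f_n\colon\Pi\to\Lambda/J^n$. Hence $g$ followed by $f_n$ is the projection, up to an inner automorphism.

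Thus $\ker g\subset\bigcap J^n=0$. Taking $n=2$ shows that $g$ is also injective on $J/J^2$. By Remark~\ref{minimal} and Theorem~\ref{count}, the spaces $J/J^2$ for $\Lambda$ and $\Pi$ have the same dimension. So $g$ is surjective on $J/J^2$, and hence surjective by completeness. Minimality follows from the same count.
\end{proof}

It remains to put spectral triples into normal form. We begin with the picture near a node of $E\cup D$. Call a Laurent series in $y$ \emph{polar} if it lies in $y^{-1}B[y^{-1}]$.

\begin{lemma}\label{local}
Let $B$ be a pointed algebra and take $\rho\in e_vJe_v[[x]]$, $\rho'\in e_wJe_w[[y]]$, $a\in e_vJe_w$ and $a'\in e_wJe_v[[x]]$. Let $L_0$ be the left $B[[x,y]]$-module with generators $g=e_vg$, $g'=e_wg'$ and relations
\begin{equation}\label{model}
yg=\rho g+ag',\qquad xg'=\rho'g'+a'g .
\end{equation}
\begin{enumerate}
\item $L_0=Be_v[[x]]g\oplus Be_w[[y]]g'$, and in particular $L_0$ is flat over $B$.
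\item $L_0[x^{-1}]=Be_v((x))g$. Here $yg=Yg$ and $f(y)g'=f[\gamma,Y]g$, where $(Y,\gamma)$ is the unique solution with coefficients in $J$ of
\[
Y=\rho+a\gamma,\qquad x\gamma=a'+\rho'[\gamma,Y].
\]
\item $L_0[y^{-1}]=Be_w((y))g'$. Here $xg'=\Theta g'$ and $f(x)g=f[\delta,\Theta]g'$, where $(\Theta,\delta)$ is the unique solution with coefficients in $J$ of
\[
\Theta=\rho'+a'[\delta,\Theta],\qquad y\delta=a+\rho[\delta,\Theta].
\]
\item $\Theta$ is polar if and only if $\rho'=0$. In that case, for $m\geq1$, we have $\Theta\in y^{-m}B[y^{-1}]$ if and only if $a'(0)\rho(0)^la=0$ for $0\leq l\leq m-2$. The coefficient of $y^{-m}$ is then $a'(0)\rho(0)^{m-1}a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Modulo $J$ the matrix of relations is the injective map $\operatorname{diag}(y,x)$, so its cokernel $L_0$ is flat over $B$. The three descriptions of $L_0$ and its localizations hold modulo $J$. They therefore hold, since $J$ is nilpotent and the modules are flat. Define $Y$ and $\gamma$ by $yg=Yg$ and $g'=\gamma g$. As $y$ commutes with the coefficients, $y^mg'=\gamma Y^mg$, and \eqref{model} becomes the pair of equations in (2). Their solution is unique by successive approximation modulo powers of $J$. Part (3) is similar.

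If $\rho'=0$, successive approximation in (3) produces only polar series. Conversely, if $\Theta$ is polar then the second equation shows in the same way that $\delta$ is polar. The first equation then shows that the power series $\rho'$ is polar, and so zero.

Finally suppose that $\Theta\in y^{-m}B[y^{-1}]$ with $m\geq1$. Modulo $y^{-m-1}B[y^{-1}]$ we have $\delta\Theta^l\equiv0$ for $l\geq1$. So $\Theta\equiv a'(0)\delta$ and $(y-\rho(0))\delta\equiv a$, which gives
\[
\Theta\equiv\textstyle\sum_{l\geq0}a'(0)\rho(0)^la\,y^{-l-1}.
\]
The remaining claims follow by induction on $m$.
\end{proof}

\begin{lemma}\label{normal}
A homomorphism from $\Pi$ to a pointed algebra $B$ determines a spectral triple over $B$, compatibly with pushforward. Every spectral triple over $B$ is isomorphic to one of these.
\end{lemma}
\begin{proof}
Identify $\omega$ with $\cO(\sum(\alpha_i-2)H_i)$. Then $\psi$ is the same as a section of $e_\star L$ which vanishes to order $\alpha_i-2$ along each $H_i$.

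\emph{Step 1: construction of $L$ and $\psi$.} Take the series of Lemma~\ref{series} over $B$, and let $\tau$ be the common value of the cycles in (R3). We define $L$ in three pieces.

Along $E_i\setminus\Sigma_i$, let $L=Be_i\otimes\cO_{\PP^1}(-\infty)$. Write $g_i$ for its basis element $e_i\otimes1$, which has a simple pole at $\infty$. Put
\[
\xi_ig_i=\phi_ig_i,\qquad\psi=\psi_ig_i .
\]
By (R1) the coordinate $z_i^{\alpha_i}\xi_i$ acts regularly at infinity, so $L$ is an $\cO_X$-module. By (R2) the section $\psi$ vanishes to the required order.

At $E_i\cap E_j$, with $x=z_i-p_{ij}$ and $y=z_j-p_{ji}$, let the completed stalk be the module \eqref{model} with
\[
(g,g',\rho,\rho',a,a')=(g_i,\,g_j,\,\rho_{ij}(x),\,\rho_{ji}(y),\,a_{ij},\,a_{ji}),
\]
and put $\psi=\sigma_{ij}(x)g_i+\sigma_{ji}(y)g_j$.

At $E_i\cap D_k$, with $x=z_i-q_k$ and $y=\xi_i$, let the completed stalk be the module \eqref{model} with
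\[
(g,g',\rho,\rho',a,a')=(g_i,\,\psi,\,\phi_i-b_k\psi_i,\,0,\,b_k,\,x\psi_i).
\]
Here $\rho$ and $a'$ are power series by \eqref{end}, with $\rho(0)=P_k$ and $a'(0)=u_k$.

By Lemma~\ref{local}(2),(3), the equations \eqref{node} say exactly that the pieces, and their sections $\psi$, agree on the punctured formal neighbourhoods of $E_i\cap E_j$. They agree near $E_i\cap D_k$ because $(Y,\gamma)=(\phi_i,\psi_i)$ solves the equations there. All pieces are killed by a power $t^n$. Formal gluing \cite[Tag 05E5]{Stacks} on the curve $t^n=0$ therefore produces a coherent sheaf $L$ with a section $\psi$. Nothing has to be glued along $D_k$, which is already complete. The sheaf $L$ is flat over $B$ and has the required reduction modulo $J$.

\emph{Step 2: $t\psi=\tau\psi$.} At the generic point of $D_k$ we have $(t-\tau)\psi=\eta_k\psi$, where
\[
\eta_k=y^{r_i}h_i(q_k+\Theta)-\tau .
\]
By (R3) and Lemma~\ref{local}(4), the series $\Theta$ lies in $y^{-r_i}B[y^{-1}]$, and its coefficient of $y^{-r_i}$ is $\tau/h_i'(q_k)$. So $\eta_k$ is polar.

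Suppose that $(t-\tau)\psi$ lies in $J^nL\otimes\omega^{-1}$. Its class modulo $J^{n+1}$ is a global section of a direct sum of copies of the sheaves $\cO_{E_i}(1-\alpha_i)$ and $\cO_{D_k}$. The former have no sections, as $\alpha_i\geq2$. The component along $D_k$ is a power series in $y$ congruent to the polar series $\eta_k$, so it vanishes too. By induction $(t-\tau)\psi=0$. We have thus constructed a triple, and the construction commutes with pushforward.

\emph{Step 3: choice of generators.} Now let $(L,\psi,\tau)$ be any triple, and let $\hat L$ be the completion of $L$ along $E_i$. The subquotients $J^n\hat L(H_i)/J^{n+1}\hat L(H_i)$ are direct sums of copies of $\cO_{E_i}$ and of skyscrapers $\C[[y]]$ at the points of $\Sigma_i$. These have no $H^1$. So the section $1$ of $\cO_{E_i}$ lifts to a section $g_i$ of $e_i\hat L(H_i)$ on $X_i$, and any partial lift can be continued.

At a point of $\Sigma_i$, let $g'$ be $g_j$ or $\psi$ according as the point lies on $E_j$ or on $D$, and use the coordinates of Step 1. By flatness the completed stalk is $Be_i[[x]]g_i\oplus Be_w[[y]]g'$, where $w$ is $j$ or $\star$. Thus
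\begin{equation}\label{gauge}
yg_i=\rho(x)g_i+a(y)g'
\end{equation}
with coefficients in $J$. We claim that the $g_i$ can be chosen so that every $a(y)$ is constant.

Let $J^n$ be the last non-zero power of $J$. By induction we may assume that every $a(y)$ is constant modulo $J^n$. Then $y^{-1}(a(y)-a(0))g'$ lies in a skyscraper summand of $J^n\hat L$, so it extends by zero to a section on $X_i$. Subtract this section from $g_i$. This replaces $a(y)$ by $a(0)$ in \eqref{gauge}. It changes no coefficient in the other equations \eqref{gauge}, since $J^{n+1}=0$. The claim follows.

\emph{Step 4: the relations.} Along $E_i\setminus\Sigma_i$, flatness shows that $g_i$ identifies $L$ with $Be_i\otimes\cO_{\PP^1}(-\infty)$. So $\xi_ig_i=\phi_ig_i$ and $\psi=\psi_ig_i$ for rational functions with coefficients in $J$, and
\begin{equation}\label{growth}
\phi_i=O(z^{-\alpha_i}),\qquad\psi_i=O(z^{1-\alpha_i})\qquad\text{at }\infty .
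\end{equation}
At each node of $E\cup D$ the completed stalk has generators satisfying equations of the form \eqref{model}. By Lemma~\ref{local}(1) it is the module $L_0$.

At $E_i\cap E_j$ both $a$ and $a'$ are constant; call them $a_{ij}$ and $a_{ji}$. Write $\psi=\sigma_{ij}(x)g_i+\sigma_{ji}(y)g_j$. Then Lemma~\ref{local}(2),(3) gives \eqref{node}.

At $E_i\cap D_k$ put $b_k=a$ and $u_k=a'(0)$. The equation $t\psi=\tau\psi$ reads $h_i(q_k+\Theta)=\tau y^{-r_i}$. Since $q_k$ is a simple root of $h_i$, it follows that $\Theta$ is a polynomial in $\tau y^{-r_i}$ with lowest term $\tau y^{-r_i}/h_i'(q_k)$. By Lemma~\ref{local}(4) we get $\rho'=0$. Then Lemma~\ref{local}(2) gives $x\psi_i=a'$ and $\phi_i=\rho+b_k\psi_i$, so \eqref{end} holds.

By uniqueness, $\phi_i$ and $\psi_i$ are the functions which Lemma~\ref{series} attaches to the elements $a_{ij},b_k,u_k$. Now \eqref{growth} gives (R1) and (R2), and Lemma~\ref{local}(4) gives (R3) with common value $\tau$. So these elements define a homomorphism $\Pi\to B$, and the $g_i$ identify the given triple with that of Step 1.
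\end{proof}

\section{The reconstruction algebra for quotient singularities}
In this section we obtain polynomial relations for quotient singularities by building their resolutions from Kleinian ones. The argument is independent of Section 3. It passes through non-minimal resolutions, for which $\Lambda$ still denotes $\End_X(\cM)$.

\begin{defin}
A \emph{handle} $(v,A,C,\theta)$ on a resolution $X$ consists of a vertex $v$ with $r_v=1$, two sections $A,C$ which generate the line bundle $\cM_v$, and an element $\theta\in R$. We require that the zero $o$ of $A$ on $E_v$ lies on no other exceptional curve, and that $\theta$ is a local equation for $E_v$ at $o$. We regard $A$ and $C$ as elements of $e_\star\Lambda e_v$, and write $\theta_v=\theta e_v$ and $\theta_\star=\theta e_\star$.
\end{defin}

Since $A$ is constant along the other curves, its zero locus is a curvette. Hence $A$ and $\theta$ cut out the reduced point $o$.

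\begin{defin}\label{stringdef}
Take a handle, and integers $[\beta_0,\ldots,\beta_n]$ with $\beta_0>\alpha_v$ and $\beta_1,\ldots,\beta_n\geq2$. If $n=0$ put $m_0=\beta_0-\alpha_v$. Otherwise put
\[
m_0=\beta_0-\alpha_v-1,\qquad m_l=\beta_l-2\quad(0<l<n),\qquad m_n=\beta_n-1 .
\]
To \emph{attach the string} $[\beta_0,\ldots,\beta_n]$ to $\Lambda$, put $v_0=v$ and adjoin vertices and arrows
\[
\xymatrix@C=32pt{v_0\ar@<.5ex>[r]^{c_1}&v_1\ar@<.5ex>[l]^{a_1}\ar@<.5ex>[r]^{c_2}&\cdots\ar@<.5ex>[l]^{a_2}\ar@<.5ex>[r]^{c_n}&v_n\ar@<.5ex>[l]^{a_n}&\star\ar[l]_{A_n}}
\]
where nothing is adjoined if $n=0$. Adjoin also arrows $k_1,\ldots,k_m$ to $\star$, where $m=\sum m_l$. The first $m_0$ of these start at $v_0$, the next $m_1$ at $v_1$, and so on; let $v_{l(s)}$ be the tail of $k_s$. Put $A_l=A_na_n\cdots a_{l+1}$ and $C_l=Cc_1\cdots c_l$. Impose the following relations, and complete.
\begin{enumerate}
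\item $A_0=A$. (For $n=0$ this is the definition of $A_0$.)
\item If the new arrows from $v_l$ to $\star$ are $k_s,\ldots,k_{s'}$, then
\[
a_lc_l=k_sA_l,\qquad k_pC_l=k_{p+1}A_l\quad(s\leq p<s'),\qquad k_{s'}C_l=c_{l+1}a_{l+1}.
\]
If there are none, then $a_lc_l=c_{l+1}a_{l+1}$. Here $a_0c_0$ means $\theta_v$, and the relation involving $c_{n+1}$ is omitted.
\item $\theta_\star=A_{l(1)}k_1$, and $C_{l(s)}k_s=A_{l(s+1)}k_{s+1}$ for $1\leq s<m$.
\end{enumerate}
\end{defin}

The string will be built by two moves. Let $X'\to X$ be the blow-up at $o$, with new curve $E_{v'}$. \emph{Move N} replaces $X$ by $X'$. The strict transform $E^\circ$ of $E$ contracts to a rational singularity \cite[27.1]{Lip}. \emph{Move K} replaces $X$ by the resolution $X^\circ$ of the completion of that singularity, which has the same formal neighbourhood of $E^\circ$ as $X'$.

\begin{lemma}\label{moveN}
The algebra $\Lambda'$ of $X'$ is obtained from $\Lambda$ by adjoining a vertex $v'$ and arrows $c\colon v\to v'$, $a\colon v'\to v$ and $A'\colon\star\to v'$, subject to
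\[
ca=\theta_v,\qquad A'a=A,\qquad\theta_\star A'=Ac .
\]
Moreover $(v',A',Cc,\theta)$ is a handle on $X'$, with $\theta_{v'}=ac$.
\end{lemma}
\begin{proof}
The fundamental cycle of $X'$ is the pullback of $Z_f$, so $r_{v'}=1$. By Theorem~\ref{tilt}(2), the bundles on $X'$ are the pullbacks of the $\cM_i$ together with $\cM_{v'}=\cM_v(-E_{v'})$. Let $a$ be the inclusion $\cM_{v'}\subset\cM_v$, let $c$ be multiplication by $\theta$, and let $A'$ be $A$ viewed as a section of $\cM_{v'}$. The relations hold. The claim about the handle is visible in the chart $(A/C\theta,\theta)$ of the blow-up.

Let $e$ be the identity of $\Lambda$. The sheaves $\cO_{X'}$ and $\cO(E_{v'})$ both push forward to $\cO_X$, and $\cO(-E_{v'})$ pushes forward to the ideal $\mathcal I_o$. So
\[
e\Lambda'e=\Lambda,\qquad e_{v'}\Lambda'e=a\Lambda\cong e_v\Lambda,\qquad e\Lambda'e_{v'}=\Hom(\cM,\mathcal I_o\cM_v).
\]
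Apply $\Hom(\cM,-)$ to the Koszul sequence $0\to\cO\to\cO\oplus\cM_v\to\mathcal I_o\cM_v\to0$ of $A$ and $\theta$. Since $H^1(\cM^\vee)=0$, we find that $e\Lambda'e_{v'}$ is the left $\Lambda$-module generated by $A'$ and $c$ with the single relation $\theta_\star A'=Ac$. Finally $e_{v'}\Lambda'e_{v'}=R=\C\oplus\m$, and left multiplication by $a$ identifies $e_v\Lambda'e_{v'}=H^0(\mathcal I_o)$ with $\m$.

In the abstract algebra, the first two relations remove every passage through $v'$ from the interior of a path. Its four corners are therefore spanned by
\[
\Lambda,\qquad a\Lambda,\qquad\Lambda A'+\Lambda c,\qquad\C e_{v'}+a(\Lambda A'+\Lambda c).
\]
By the previous paragraph each maps bijectively to the corresponding corner of $\Lambda'$.
\end{proof}

\begin{lemma}\label{moveK}
The algebra $\Lambda^\circ$ of $X^\circ$ is the completion of the algebra $\Gamma$ obtained from $\Lambda$ by adjoining an arrow $k\colon v\to\star$ subject to
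\[
kA=\theta_v,\qquad Ak=\theta_\star .
\]
Moreover $(v,A,C,\theta^\circ)$ is a handle on $X^\circ$, with $\theta^\circ_v=kC$ and $\theta^\circ_\star=Ck$.
\end{lemma}
\begin{proof}
The intersection form changes only in that $\alpha_v$ increases by one. So $Z_f$ remains anti-nef, and the new fundamental cycle satisfies $Z^\circ\leq Z_f$. Both cycles have coefficient $1$ at $v$, so $Z^\circ$ is anti-nef for the old form too. Hence $Z^\circ=Z_f$. By the theorem on formal functions, $H^1(X^\circ,\cM^\vee)$ is a quotient of $H^1(X',\cM^\vee)=0$. So by Theorem~\ref{tilt}(2) the bundles on $X^\circ$ are the pullbacks of the $\cM_i$.

The zero locus $D'$ of $A'$ is a curvette disjoint from $E^\circ$. Thus $A'$ is invertible on $X^\circ$, and $k\mapsto cA'^{-1}=\theta/A$ defines a homomorphism $\Gamma\to\Lambda^\circ$. The function $\theta^\circ=\theta C/A$ is regular on $X'\setminus D'$ and vanishes on $E^\circ$. It is a coordinate on $E_{v'}\setminus D'$, and it is a local equation for $E_v$ at $E_v\cap E_{v'}$. This proves the claim about the handle.

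It suffices to show that restriction is an equivalence from finite dimensional $\Lambda^\circ$-modules to finite dimensional nilpotent $\Gamma$-modules. By Lemma~\ref{moveN}, a $\Gamma$-module is the same as a $\Lambda'$-module $N$ on which $A'$ is invertible. If $N$ is finite dimensional, it corresponds to a complex $F$ on $X'$ with exceptional support. The cone of $A'$ acting on $N$ is the cohomology of the derived restriction of $F$ to the affine scheme $D'$. So $A'$ is invertible if and only if the support of $F$ misses $D'$.

In that case the support lies in the union of $E^\circ$ and finitely many other points of $E_{v'}$. Each such point contributes a non-zero summand of $Ne_\star=\mathbf R\Gamma(F)$ on which $Ck=\theta^\circ$ is invertible. So if $N$ is nilpotent, then $F$ is supported on $E^\circ$. The categories of complexes supported on $E^\circ$ in $X'$ and in $X^\circ$ are equivalent, compatibly with $\mathbf R\Gamma(-\otimes\cM)$. Hence both module categories are the full subcategory of those complexes for which $\mathbf R\Gamma(-\otimes\cM)$ lies in degree zero.
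\end{proof}

\begin{thm}\label{string}
Let $X$ be the minimal resolution of a rational singularity, with a handle at $v$. Attaching the string $[\beta_0,\ldots,\beta_n]$ to $\Lambda$ gives the reconstruction algebra of a rational singularity. Its dual graph is obtained by changing $-\alpha_v$ to $-\beta_0$ and joining the chain $-\beta_1,\ldots,-\beta_n$ to $v$.
\end{thm}
\begin{proof}
Perform the moves $K^{m_0}NK^{m_1}N\cdots NK^{m_n}$ from left to right, each time using the handle produced by the previous move. This gives the stated graph. Use the relations $A'a=A$ to eliminate all the arrows $A'$ except the last. Lemmas~\ref{moveN} and~\ref{moveK} then give the relations of Definition~\ref{stringdef}, together with the third relation of each move N.

These extra relations are redundant. For a handle, write $(\dagger)$ for the equation $\theta_\star A=A\theta_v$. Given $A'a=A$, the third relation of a move N is $(\dagger)$ for the handle which it produces. If the next move is K, then $(\dagger)$ follows from its two relations. If the next move is N, then $(\dagger)$ follows from its first two relations and $(\dagger)$ for the handle after that, since $\theta_\star A'a=A'aca=A\theta_v$. The last move is K, so we conclude by descending induction.
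\end{proof}

Now let $G\leq\mathrm{GL}(2,\C)$ be finite, small and not cyclic. By Brieskorn \cite{Bri}, the singularity $\C[[x,y]]^G$ is determined by its dual graph. This graph is a star with centre $-b$ and three arms, which are the continued fractions of rational numbers with numerators $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.

If $b\geq3$, delete the third arm. If $b=2$, delete from each arm everything beyond its first curve of self-intersection less than $-2$. Call a remaining vertex \emph{marked} if its self-intersection is not $-2$, and let $\Delta$ be the remaining graph with all self-intersections changed to $-2$. The \emph{string of} a marked vertex is $[\beta_0,\ldots,\beta_n]$, where $-\beta_0$ is its own self-intersection and $-\beta_1,\ldots,-\beta_n$ is the chain deleted from it.

The arms with numerator $3$ are $[3]$ and $[2,2]$, those with numerator $4$ are $[4]$ and $[2,2,2]$, and those with numerator $5$ are $[5]$, $[3,2]$, $[2,3]$ and $[2,2,2,2]$. So $\Delta$ is a Dynkin diagram, and if there are marked vertices then we are in one of the following three cases. In each we specify the handles as paths in the preprojective algebra of $\widetilde\Delta$.

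\medskip\noindent
(a) \emph{$\Delta=\mathsf A_N$ with $N\in\{3,4\}$.} Call the clockwise arrows $x$ and the anticlockwise arrows $y$, so that the relations are $xy=yx$. At the vertex $j$ take
\[
A=x^j-y^{N+1-j},\qquad C=x^j,\qquad\theta_j=xy,\qquad\theta_\star=xy .
\]

\noindent
(b) \emph{$\Delta=\mathsf D_{\nu+3}$ with $\nu\geq1$, and the marked vertices are ends of arms.} We use the notation of \cite[\S2, 4.3]{WD2}. The vertices $1,\ldots,\nu$ form a chain, with $+$ and $-$ joined to $1$, and with $0=\star$ and $\nu+1$ joined to $\nu$. The arrows are the matrices
\begin{gather*}
f_{0\nu}=(x\ \ y),\quad g_{\nu0}=\tbinom{-y}{x},\quad g_{\nu,\nu+1}=\tbinom yx,\quad f_{\nu+1,\nu}=(x\ \ {-y}),\\
f_{1\pm}=\tbinom x{\pm y},\quad g_{\pm1}=(\mp y\ \ x),\quad f_{s,s+1}=\operatorname{diag}(-y,x),\quad g_{s+1,s}=\operatorname{diag}(x,y)
\end{gather*}
for $1\leq s<\nu$. The relations are the linear relations among the 2-cycles at each vertex. Put $\mathsf F=f_{12}\cdots f_{\nu-1,\nu}$ and $\mathsf G=g_{\nu,\nu-1}\cdots g_{21}$. Put also $\pi_\pm=\mathsf Gf_{1\pm}g_{\pm1}\mathsf F$ and $\ell=g_{\nu,\nu+1}f_{\nu+1,\nu}$. Take
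\[
\begin{array}{c|cccc}
v&A&C&\theta_v&\theta_\star\\ \hline
\nu+1&\frac12f_{0\nu}g_{\nu,\nu+1}&f_{0\nu}\pi_+g_{\nu,\nu+1}&f_{\nu+1,\nu}\pi_+g_{\nu,\nu+1}&f_{0\nu}\pi_-g_{\nu0}\\[2pt]
\pm&f_{0\nu}\mathsf Gf_{1\pm}&f_{0\nu}\ell\,\mathsf Gf_{1\pm}&g_{\pm1}f_{1\mp}g_{\mp1}f_{1\pm}&f_{0\nu}\ell g_{\nu0}
\end{array}
\]

\noindent
(c) \emph{$\Delta=\mathsf E_6$, and the only marked vertex $v$ is the end of a long arm, with string $[3]$.} Use the relations $\sum_ja_{ij}a_{ji}=0$. For the three arms of $\widetilde{\mathsf E}_6$, let $\lambda_i$ be the shortest path from the end to the centre, let $\mu_i$ be its reverse, and let $s_i$ be the 2-cycle at the centre along that arm. Arm $1$ ends at $\star$ and arm $2$ ends at $v$. Take
\[
A=\lambda_1\mu_2,\qquad\theta_v=-\lambda_2s_1\mu_2,\qquad\theta_\star=\lambda_1s_2\mu_1 .
\]
The section $C$ does not occur in the relations of this string.

\begin{thm}\label{quot}
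Let $G\leq\mathrm{GL}(2,\C)$ be finite, small and not cyclic. The reconstruction algebra of $\C[[x,y]]^G$ is obtained from the completed preprojective algebra of $\widetilde\Delta$ by attaching the string of each marked vertex, using the data in \textnormal{(a)}, \textnormal{(b)} and \textnormal{(c)}.
\end{thm}
\begin{proof}
The completed preprojective algebra is the reconstruction algebra of the Kleinian singularity of type $\Delta$ \cite{CBH}, and every marked vertex has rank one. Moves at one vertex do not disturb a handle at another. By Theorem~\ref{string} and Brieskorn's theorem, it therefore suffices to check that the data are handles.

In (a), $x^j$ and $y^{N+1-j}$ generate $M_j$, and their ratio is the toric coordinate on $E_j$. So $o$ lies in the open torus orbit of $E_j$, along which $xy$ vanishes simply.

In (b), multiplying the matrices shows that $\theta_v$ and $\theta_\star$ are the same polynomial. With $q=\nu+1$ we find
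\[
\begin{array}{c|ccc}
v&A&C&\theta\\ \hline
\nu+1&xy&(x^q+y^q)(x^q+(-1)^\nu y^q)&(x^q-y^q)(x^q+(-1)^\nu y^q)\\
\pm&x^q\pm y^q&2xy(x^q\mp y^q)&-4x^2y^2
\end{array}
\]
and $A,C$ generate $M_v$ by \cite[2.5]{WD2}.

In (c), the relations give $\mu_i\lambda_i=-s_i^2$, $s_i^3=0$ and $s_1+s_2+s_3=0$. Taking traces, we get $\theta_\star=-\tr(s_1^2s_2)$ and $\theta_v=\tr(s_1s_2^2)$. These are equal because $\tr\bigl((s_1+s_2)^3\bigr)=0$. Every cycle of length six at $\star$ is $0$ or $\pm\theta_\star$, so $\theta$ is the sextic invariant of the binary tetrahedral group. Similarly $A$, the only path of length four from $\star$ to $v$, is one of the two quartic semi-invariants. The module $M_v$ is generated by $A$ and the square $C$ of the other quartic.

In both (b) and (c) we have $\deg A<\deg C$, so $C$ vanishes on the central curve. Since $C$ is constant along the connected union of the curves other than $E_v$, it vanishes at the node on $E_v$. So $A$ does not, and its zero locus is a curvette. This curvette is the quotient of a line in $\{A=0\}\subset\C^2$ by its stabilizer. The stabilizer has order $2q$ or $4$ in the two rows of (b), and order $6$ in (c). In each case this order is $\deg\theta$, and $\theta$ does not vanish on the line. So $\theta$ is a uniformizer on the curvette. As $\theta$ vanishes on $E_v$, it is a local equation for $E_v$ at $o$.
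\end{proof}

\begin{remark}
For the dihedral groups $\mathbb D_{n,q}$ with $n<2q$ we are in case (b), and only $\nu+1$ can be marked. The resulting relations are the moduli presentations of \cite[3.4, 4.3]{WD2}. So Theorem~\ref{quot} contains the completed forms of \cite[3.11, 4.9]{WD2} for those presentations.
\end{remark}

\section{Examples}
The first example shows that the recursion of Section 3 can terminate on graphs which are out of reach of Section 4.

\begin{example}
Let $n\geq2$, and consider the star whose centre $0$ is a $(-n)$-curve meeting $n+1$ curves of self-intersection $-2$. It is rational, with $r_0=2$, $r_j=1$, $d_0=n-1$ and $d_j=0$. For $n\geq3$ it has moduli, and has a special module of rank two on a curve which is not a $(-2)$-curve.

The weighted homogeneous surfaces with this graph are built as follows. Take the total space of $\cO_{\PP^1}(-n)$, with coordinates $(z,\xi)$. Compactify the fibres over distinct points $p_1,\ldots,p_{n+1}$ using the charts $(\xi^{-1},(z-p_j)\xi^2)$. Choose further distinct points $q_1,\ldots,q_{n-1}$ and put
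\[
\kappa=\textstyle\prod_k(z-q_k),\qquad h=\kappa\prod_j(z-p_j).
\]
A plumbing is given by $t=\xi^2h(z)$, $(z_0,\xi_0)=(z,\xi)$ and $(z_j,\xi_j)=(\xi,h(z))$. Thus $G_{0j}(x,\xi)=\xi$, and $G_{j0}(x,\xi)=\xi/h'(p_j)+\cdots$ is independent of $x$.

At an outer vertex $j$ we have $\Sigma_j=\{0\}$, so $\phi_j$, $\psi_j$ and $Y_{j0}$ are polar in $x$. By \eqref{node} so is $\gamma_{j0}$, and hence $\rho_{j0}=\sigma_{j0}=0$. It follows that $\phi_{j,0}=h'(p_j)a_{j0}a_{0j}$ and $\gamma_{0j}=a_{j0}/x$. Writing $s_j=a_{0j}a_{j0}$, we obtain
\[
\phi_0=\sum_j\frac{s_j}{z-p_j}+\sum_k\frac{b_ku_k}{z-q_k},\qquad\psi_0=\sum_k\frac{u_k}{z-q_k}.
\]
Relation (R2) says that $u_k=u/\kappa'(q_k)$ for a single arrow $u$. From now on write $b_k$ for $b_k/\kappa'(q_k)$. By Theorem~\ref{main}, the reconstruction algebra has arrows $a_{0j},a_{j0},b_k,u$ and relations
\begin{gather*}
a_{j0}a_{0j}=0,\qquad ub_k=0,\qquad\sum_jp_j^ms_j+\sum_kq_k^mb_ku=0\quad(0\leq m\leq n-2),\\
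h'(q_k)\sum_j\frac{us_jb_k}{q_k-p_j}\quad\text{is independent of }k .
\end{gather*}
For $n=2$ this is the preprojective algebra of $\widetilde{\mathsf D}_4$.
\end{example}

\begin{example}
The icosahedral group $\mathbb I_{13}$ has centre $-2$ and arms $[2]$, $[2,2]$ and $[3,2]$. Here $\Delta=\mathsf D_5$, so $\nu=2$, and the vertex $+$ is marked with string $[3,2]$. By Theorem~\ref{quot} we add to the double of $\widetilde{\mathsf D}_5$ a vertex $v_1$ and arrows
\[
c_1\colon +\to v_1,\qquad a_1\colon v_1\to+,\qquad A_1\colon\star\to v_1,\qquad k_1\colon v_1\to\star .
\]
The relations are the preprojective relations
\begin{gather*}
g_{+1}f_{1+}=0,\qquad g_{-1}f_{1-}=0,\qquad f_{02}g_{20}=0,\qquad f_{32}g_{23}=0,\\
f_{1+}g_{+1}-f_{1-}g_{-1}=2f_{12}g_{21},\qquad g_{20}f_{02}-g_{23}f_{32}=2g_{21}f_{12},
\end{gather*}
together with
\begin{gather*}
A_1a_1=f_{02}g_{21}f_{1+},\qquad c_1a_1=g_{+1}f_{1-}g_{-1}f_{1+},\\
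a_1c_1=k_1A_1,\qquad A_1k_1=f_{02}g_{23}f_{32}g_{20}.
\end{gather*}
\end{example}

\begin{thebibliography}{Wem11a}
\bibitem[Art66]{Art}
M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem[BNR89]{BNR}
A.~Beauville, M.~S. Narasimhan and S.~Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989), 169--179.

\bibitem[BK15]{BK}
R.~Bezrukavnikov and M.~Kapranov, \emph{Microlocal sheaves and quiver varieties}, arXiv:1506.07050.

\bibitem[Bri68]{Bri}
E.~Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen}, Invent. Math. \textbf{4} (1968), 336--358.

\bibitem[CB03]{CB}
W.~Crawley-Boevey, \emph{On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero}, Duke Math. J. \textbf{118} (2003), 339--352.

\bibitem[CBH98]{CBH}
W.~Crawley-Boevey and M.~P. Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. \textbf{92} (1998), 605--635.

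\bibitem[DW16]{DW}
W.~Donovan and M.~Wemyss, \emph{Noncommutative deformations and flops}, Duke Math. J. \textbf{165} (2016), 1397--1474.

\bibitem[HP14]{HP}
L.~Hille and M.~Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier \textbf{64} (2014), 625--644.

\bibitem[IW19]{IW}
O.~Iyama and M.~Wemyss, \emph{Weighted projective lines and rational surface singularities}, \'Epijournal G\'eom. Alg\'ebrique \textbf{3} (2019), arXiv:1606.09445.

\bibitem[dJvS94]{dJvS}
T.~de Jong and D.~van Straten, \emph{On the deformation theory of rational surface singularities with reduced fundamental cycle}, J. Algebraic Geom. \textbf{3} (1994), 117--172.

\bibitem[Lau02]{Laud}
O.~A. Laudal, \emph{Noncommutative deformations of modules}, Homology Homotopy Appl. \textbf{4} (2002), 357--396.

\bibitem[Lau73]{Lauf}
H.~B. Laufer, \emph{Taut two-dimensional singularities}, Math. Ann. \textbf{205} (1973), 131--164.

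\bibitem[Lip69]{Lip}
J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[VdB04]{VdB}
M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004), 423--455.

\bibitem[Wem07]{WA}
M.~Wemyss, \emph{Reconstruction algebras of type $A$}, arXiv:0704.3693.

\bibitem[Wem08]{GL2}
M.~Wemyss, \emph{The $\mathrm{GL}(2,\C)$ McKay correspondence}, arXiv:0809.1973.

\bibitem[Wem09a]{WD1}
M.~Wemyss, \emph{Reconstruction algebras of type $D$ (I)}, arXiv:0905.1154.

\bibitem[Wem09b]{WD2}
M.~Wemyss, \emph{Reconstruction algebras of type $D$ (II)}, arXiv:0905.1155.

\bibitem[Wun88]{Wun}
J.~Wunram, \emph{Reflexive modules on quotient surface singularities}, Math. Ann. \textbf{279} (1988), 583--598.
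\end{thebibliography}
\end{document}
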